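\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\def\R{\mathbb{R}}
\def\eps{\epsilon}
\def\p{\partial}
\newcommand{\jb}[1]{\langle #1 \rangle}
\newenvironment{proof}{\noindent {\it Proof.}}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Sharp error bounds and time scales \\ for the short-pulse approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We justify the short-pulse equation as an approximation of a quasilinear Klein--Gordon equation for all initial data in $H^s(\R)$, $s>\frac32$, without smallness assumptions or constraints on anti-derivatives. The approximation holds on every time interval before wave breaking, and we determine the exact order of the error for each initial datum. The lifespan of the Klein--Gordon solution converges to the breaking time, unless the wave breaks at zero amplitude, in which case convergence can fail. For small localized data, the approximation holds for slow times of size $o(\eps^{-2})$, where $\eps$ is the pulse width, and on no longer intervals.
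\end{abstract}

\section{Introduction}

Optical pulses with only a few oscillations lie outside the range of envelope models such as the nonlinear Schr\"odinger equation. Rigorous substitutes include the diffractive equations of Alterman \& Rauch \cite{AR03} and the models of Colin \& Lannes \cite{CL09}. For quasilinear media, Sch\"afer \& Wayne \cite{SW04} proposed {\em the short-pulse equation},
\begin{equation}\label{SP}
A_{\xi\tau}=A+(A^3)_{\xi\xi},\qquad A(0,\cdot)=A_0,
\end{equation}
for a real amplitude $A(\tau,\xi)$ with $\tau\ge0$ and $\xi\in\R$.

The Cauchy problem (\ref{SP}) is locally well posed in $H^s(\R)$ for $s>\frac32$ \cite{SSK10}. Small solutions in $H^2$ are global \cite{PS10}, large solutions can break in finite time \cite{LPS09}, and there is an explicit family of breathers \cite{SS06}. Decay and modified scattering of small localized solutions were established by Niizato \cite{Nii}, Hayashi \& Naumkin \cite{HN15}, and Okamoto \cite{Oka}, under the constraint $\p_\xi^{-1}A_0\in L^2$.

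This article is concerned with the relation of (\ref{SP}) to the quasilinear Klein--Gordon equation
\begin{equation}\label{KG0}
u_{tt}-u_{xx}+u+(u^3)_{xx}=0 .
\end{equation}
With $u(t,x)=2\eps U(\tau,\xi)$, $\tau=\eps t$, and $\xi=(x-t)/(2\eps)$, its Cauchy problem becomes
\begin{equation}\label{KG}
U_{\tau\xi}=U+(U^3)_{\xi\xi}+\eps^2U_{\tau\tau},\qquad U(0,\cdot)=U_0,\quad U_\tau(0,\cdot)=V_0 .
\end{equation}

The linear short-pulse equation was justified by Chung {\em et al.} \cite{CJSW05}. To our knowledge, the best nonlinear result is that of Pelinovsky \& Schneider \cite{PS13}. They fix $T>0$ and $\sigma>\frac72$ and assume that $\p_\tau^jA$ is small in $H^{\sigma-j}$ on $[0,T]$ for $0\le j\le3$. For data $(U_0,V_0)\in H^3\times H^2$ that are $\eps$-close to $(A,A_\tau)|_{\tau=0}$ in $H^2\times H^1$, they obtain $\|U-A\|_{H^2}\le C\eps$ on $[0,T]$. Their hypothesis constrains three anti-derivatives of $A_0$, and they ask whether these constraints can be removed. Higher-order corrections have been studied formally and numerically in \cite{KCS13,Kurt}.

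We remove the constraints and the smallness assumption, and we find the optimal error and the optimal time scale. Let $\Lambda=(4\eps^2-\p_\xi^2)^{1/2}$ and define
\begin{gather}
G_0=A_0+(A_0^3)_{\xi\xi},\qquad
\rho_\eps=\left(\int_\R\frac{\eps^4\,|\hat G_0(k)|^2}{(\eps^2+|k|^3)^2}\,dk\right)^{1/2},\label{rho}\\
d_r=\|U_0-A_0\|_{H^r}+\eps^2\|\Lambda^{-1}V_0\|_{H^r}.\nonumber
\end{gather}
By dominated convergence, $\rho_\eps\to0$ as $\eps\to0$ for every $A_0\in H^s$, $s>\frac32$. The distance $d_r$ vanishes for $U_0=A_0$ and $V_0=0$, which means that $u_t=-u_x$ initially. It tends to zero if $U_0\to A_0$ in $H^r$ and $\eps V_0\to0$ in $H^{r-1}$. Our main results are the following three theorems.

\begin{theorem}\label{T1}
Fix $s>\frac32$ and $A_0\in H^s(\R)$. Let $A\in C([0,T_*),H^s)$ be the maximal solution of (\ref{SP}) and let $0<T<T_*$. Assume that the $\eps$-dependent data $(U_0,V_0)\in H^s\times H^{s-1}$ satisfy $d_s\to0$ as $\eps\to0$. Then, for small $\eps$, problem (\ref{KG}) has a unique solution $U\in C([0,T],H^s)\cap C^1([0,T],H^{s-1})$, and
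\begin{equation}\label{conv}
\sup_{[0,T]}\left(\|U-A\|_{H^s}+\eps^2\|\Lambda^{-1}U_\tau\|_{H^s}\right)\to0\quad\mbox{as }\eps\to0 .
\end{equation}
Moreover, let $0\le r\le s$ and $A_0\in H^{r+1}$, which is automatic for $r\le s-1$. There is an $\eps$-independent constant $C$ such that, for small $\eps$,
\begin{equation}\label{two}
C^{-1}\rho_\eps\le\sup_{[0,T]}\|U-A\|_{L^2}\le\sup_{[0,T]}\|U-A\|_{H^r}\le C(\rho_\eps+d_r).
\end{equation}
\end{theorem}

\begin{theorem}\label{T2}
In the setting of Theorem \ref{T1}, let $T_\eps$ be the maximal existence time of $U$ in the hyperbolic region $12\eps^2U^2<1$. Assume that $T_*<\infty$ and that there are points $(\tau_n,\xi_n)$ with $\tau_n\uparrow T_*$ such that
\begin{equation}\label{nondeg}
|A_\xi(\tau_n,\xi_n)|\to\infty,\qquad\inf_n|A(\tau_n,\xi_n)|>0 .
\end{equation}
Then $T_\eps\to T_*$ as $\eps\to0$. Without (\ref{nondeg}), it can happen that $T_*<\infty$ and $T_\eps\to\infty$.
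\end{theorem}

\begin{theorem}\label{T3}
Fix $s>4$. There are $\delta_0,C>0$ with the following property. Let
$$
\delta:=\|A_0\|_{H^s}+\|\xi A_0\|_{H^1}\le\delta_0,\qquad (U_0,V_0)=(A_0,0),\qquad 0<\eps\le\tfrac12 .
$$
Then $A$ and $U$ exist for all $\tau\ge0$, their $W^{1,\infty}$ norms are at most $C\delta(1+\tau)^{-1/2}$, and
\begin{equation}\label{long}
\|U(\tau)-A(\tau)\|_{L^2}\le C\delta\left(\eps^2(1+\tau)\right)^{1/6},\qquad 0\le\tau\le\eps^{-2}.
\end{equation}
If $\eps\to0$ and $\eps^2\tau_\eps\to\beta\in[0,\infty)$, then
\begin{equation}\label{critical}
\|U(\tau_\eps)-e^{\beta\p_\xi^{-3}}A(\tau_\eps)\|_{H^2}\to0 .
\end{equation}
For $A_0\ne0$, we have $\sup_{[0,\tau_\eps]}\|U-A\|_{H^2}\to0$ if and only if $\eps^2\tau_\eps\to0$.
\end{theorem}

\begin{remark}
If $d_r=O(\rho_\eps)$, the error is exactly of order $\rho_\eps$. For a nonzero Schwartz function $A_0$, consider the moments
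$$
\int_\R A_0\,d\xi,\qquad\int_\R\xi A_0\,d\xi,\qquad\int_\R(\xi^2A_0+2A_0^3)\,d\xi,
$$
which are multiples of $\hat G_0(0)$, $\hat G_0'(0)$, and $\hat G_0''(0)$. The error has order $\eps^{1/3}$, $\eps$, or $\eps^{5/3}$ if the first nonzero moment is the first, second, or third one, and order $\eps^2$ if all three vanish. In particular, the power of $\eps$ in (\ref{long}) is optimal. For general data in $H^s$, $\rho_\eps$ may tend to zero arbitrarily slowly.
\end{remark}

\begin{remark}
Under the hypotheses of \cite{PS13}, the function $\p_\xi^{-3}G_0=A_{\tau\tau\tau}-(A^3)_{\xi\tau\tau}-(A^3)_\tau|_{\tau=0}$ is square integrable. Hence $\rho_\eps=O(\eps^2)$ and $\eps^2\|\Lambda^{-1}V_0\|_{H^2}=O(\eps^2)$. Theorem \ref{T1} with $s=r=2$ then bounds the $H^2$ error by $C(\|U_0-A_0\|_{H^2}+\eps^2)$. This contains the result of \cite{PS13}, needs no smallness, and gains a factor $\eps$ when $U_0=A_0$.
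\end{remark}

\begin{remark}
In the original variables, Theorem \ref{T3} extends the range of validity from $t=O(\eps^{-1})$ to $t=o(\eps^{-3})$. It concerns decaying solutions. Breathers are covered by Theorem \ref{T1} on every fixed interval $[0,T]$, but we do not determine the optimal time scale for them.
\end{remark}

Several ideas in the proofs come from earlier work. We combine $\eps$-uniform energy estimates, as in Klainerman \& Majda \cite{KM81}, with the regularization of Bona \& Smith \cite{BS75} and a nonlinear version of the infrared cut-off of \cite{AR03}. Theorem \ref{T2} uses the Riccati equation of Lax \cite{Lax}. Global existence for one-dimensional quasilinear Klein--Gordon equations with a fixed mass is due to Delort \cite{Del}; see also Stingo \cite{Sti}. Theorem \ref{T3} requires bounds that are uniform as the mass tends to zero. We derive them with the vector field of Klainerman \cite{Kla} and the wave packet method of Ifrim \& Tataru \cite{IT15}, which was applied to (\ref{SP}) in \cite{Oka}.

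\medskip
{\bf Organization of the paper:} Section 2 treats the anti-derivatives of solutions of (\ref{SP}). Section 3 contains the energy estimates for (\ref{KG}). Theorems \ref{T1} and \ref{T2} are proved in Sections 4 and 5. Section 6 constructs global solutions of (\ref{KG}), and Section 7 completes the proof of Theorem \ref{T3}.

\medskip
{\bf Notations:} We write $\|\cdot\|$ and $\|\cdot\|_\infty$ for the norms of $L^2(\R)$ and $L^\infty(\R)$, and $\jb k=(1+k^2)^{1/2}$. The Fourier transform is unitary. The operators $\jb\p$, $\p^{-1}$, $S(\tau)$, and $\Pi_\kappa$ have the symbols $\jb k$, $1/(ik)$, $e^{-i\tau/k}$, and $1_{\{|k|\le\kappa\}}$. Throughout, $m=2\eps\le1$, and $\lambda(k)=(m^2+k^2)^{1/2}$ is the symbol of $\Lambda$. Constants $C$ and $c$ are positive and independent of $\eps$.

Multiplication by a function in $H^q$, $q>\frac12$, is bounded on $H^r$ for $|r|\le q$. For $s>\frac32$ and $0\le r\le s$, we also use
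\begin{align}
\|[\jb\p^r,a]g'\|&\le C\|a\|_{H^s}\|g\|_{H^r},\label{comm}\\
\|[\jb\p^s,a]g'\|&\le C(\|a'\|_\infty\|g\|_{H^s}+\|a\|_{H^s}\|g'\|_\infty),\label{KP}\\
\|ag\|_{H^s}&\le C(\|a\|_\infty\|g\|_{H^s}+\|a\|_{H^s}\|g\|_\infty).\label{tame}
\end{align}
The last two bounds are from \cite{KP88}. The first follows from Young's inequality and
$|\jb k^r-\jb l^r|\le C(|k-l|\jb l^{r-1}+\jb{k-l}^s\jb l^{r-s})$.

\section{Solutions of the short-pulse equation and their anti-derivatives}

Solutions of (\ref{SP}) are understood in the integral form
\begin{equation}\label{duh}
A(\tau)=S(\tau)A_0+\int_0^\tau S(\tau-\tau')(A^3)_\xi(\tau')\,d\tau' .
\end{equation}
We recall the local theory of \cite{SSK10}; see also \cite[Proposition 1]{PS13}.

\begin{proposition}\label{P1}
Fix $s>\frac32$. For every $A_0\in H^s$, there is a unique maximal solution $A\in C([0,T_*),H^s)$, and its norm is unbounded if $T_*<\infty$. For $T<T_*$, the solution map is defined and continuous from a neighborhood of $A_0$ in $H^s$ into $C([0,T],H^s)$.
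\end{proposition}

Since $S(\tau)$ is unitary in all Sobolev spaces, the energy estimates for (\ref{duh}) are those for $A_\tau=(A^3)_\xi$. Thus $\|A(\tau)\|=\|A_0\|$. By (\ref{KP}), regularity in $H^q$ with $q\ge s$ persists on $[0,T_*)$, and
\begin{equation}\label{pers}
\|A(\tau)\|_{H^q}\le\|A_0\|_{H^q}\exp\Big(C\int_0^\tau\|A\|_{W^{1,\infty}}^2\,d\tau'\Big).
\end{equation}
For two solutions, write $(B^3-A^3)_\xi=3B^2(B-A)_\xi+3(B+A)A_\xi(B-A)$. Then (\ref{comm}) gives
\begin{equation}\label{lip}
\sup_{[0,T]}\|B-A\|_{H^r}\le C\|B_0-A_0\|_{H^r},\qquad0\le r\le s,
\end{equation}
where $C$ depends on $T$ and on bounds for $B$ in $H^s$ and for $A$ in $H^s\cap H^{r+1}$.

The first lemma refines the propagation of constraints in \cite[Section 2]{PS13} by tracking the size of the anti-derivatives.

\begin{lemma}\label{L1}
Let $q>\frac32$, let $A\in C([0,T],H^q)$ solve (\ref{SP}), and assume that $X:=1+\|\p^{-3}G_0\|<\infty$. Then $A_\tau$, $\p^{-1}A_\tau$, and $\p^{-1}A_{\tau\tau}$ belong to $C([0,T],H^{q-1})$, and
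\begin{equation}\label{anti}
\|\p^{-1}A_\tau\|_{H^{q-1}}+\|\p^{-1}A_{\tau\tau}-S(\tau)\p^{-3}G_0\|_{H^{q-1}}\le CX^{2/3}.
\end{equation}
In particular, $\|\p^{-1}A_{\tau\tau}\|_{H^{q-1}}\le CX$. The constant depends only on $q$, $T$, and $\sup\|A\|_{H^q}$.
\end{lemma}

\begin{proof}
Since $G_0\in H^{q-2}$, H\"older's inequality on $|k|\le1$ gives $\|\p^{-j}G_0\|_{H^{q-1}}\le CX^{j/3}$ for $j=1,2,3$. Put $Q_j=\p^{-1}\p_\tau^{j-1}A$ and $N_j=\p_\tau^{j-1}(A^3)$. On compact sets of nonzero wave numbers, differentiation of (\ref{duh}) gives
$$
\p_\tau^jA=Q_j+\p_\xi N_j,\qquad Q_j(\tau)=S(\tau)Q_j(0)+\int_0^\tau S(\tau-\tau')N_j(\tau')\,d\tau',
$$
as soon as $N_j$ is continuous in $H^{q-2}$. The initial values are
$$
Q_1(0)=\p^{-1}G_0-(A_0^3)_\xi,\qquad Q_2(0)=\p^{-2}G_0,\qquad Q_3(0)=\p^{-3}G_0+N_2(0).
$$
We use these formulas in turn. For $j=1$, they bound $Q_1$, $A_\tau$, and $N_2=3A^2A_\tau$ in $H^{q-1}$ by $CX^{1/3}$. For $j=2$, they bound $Q_2$ in $H^{q-1}$ by $CX^{2/3}$. The same bound follows in $H^{q-2}$ for $A_{\tau\tau}$ and $N_3=3A^2A_{\tau\tau}+6AA_\tau^2$. For $j=3$, they bound $Q_3-S(\tau)\p^{-3}G_0$ in $H^{q-2}$ by $CX^{2/3}$. On $|k|\ge1$, the missing derivative is supplied by the bound on $A_{\tau\tau}$. Each step also gives continuity in $\tau$.
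\end{proof}

The condition $\p^{-3}G_0\in L^2$ is nonlinear in $A_0$. We enforce it by changing only the low wave numbers of $A_0$.

\begin{lemma}\label{L2}
Let $A_0\in H^q$, $q>\frac32$. For all small $\kappa>0$, there is a real function $h=\Pi_\kappa h$ with $\|h\|\le2\|\Pi_\kappa G_0\|$ such that $\tilde A_0=A_0+h$ and $\tilde G_0=\tilde A_0+(\tilde A_0^3)_{\xi\xi}$ satisfy $\Pi_\kappa\tilde G_0=0$. If $\kappa=\eps^{2/3}$, then
\begin{equation}\label{mod}
\|h\|+\eps^2\|\p^{-3}\tilde G_0\|\le C\rho_\eps .
\end{equation}
\end{lemma}

\begin{proof}
The condition $\Pi_\kappa\tilde G_0=0$ reads
$$
h=-\Pi_\kappa G_0-\Pi_\kappa\big((A_0+h)^3-A_0^3\big)_{\xi\xi}.
$$
On the ball $\{h=\Pi_\kappa h,\ \|h\|\le2\|\Pi_\kappa G_0\|\}$, we have $\|h\|_\infty\le\|h\|$. The right-hand side is therefore a contraction of this ball, with constant $C\kappa^2$. If $\kappa^3=\eps^2$, then $\|\Pi_\kappa G_0\|\le2\rho_\eps$ and
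$$
\eps^2\|\p^{-3}\tilde G_0\|\le\eps^2\|\p^{-3}(1-\Pi_\kappa)G_0\|+\eps^2\kappa^{-1}\|\tilde A_0^3-A_0^3\|\le C\rho_\eps .
$$
\end{proof}

\begin{lemma}\label{L3}
If $A_0\ne0$, then $\rho_\eps\ge c\eps^2$, and the distribution $A_{\tau\tau}$ does not vanish identically on $(0,T)\times\R$.
\end{lemma}

\begin{proof}
If $G_0=0$, then $g=A_0^3$ solves $g''=-g^{1/3}$. The function $\frac12(g')^2+\frac34g^{4/3}$ is then constant and integrable, so $A_0=0$. Hence $G_0\ne0$, which gives $\rho_\eps\ge c\eps^2$. If $A_{\tau\tau}=0$, then $A$ is affine in $\tau$ with constant $L^2$ norm. It is thus independent of $\tau$, and $G_0=A_{\xi\tau}=0$, a contradiction.
\end{proof}

\section{Energy estimates for the quasilinear Klein--Gordon equation}

Besides $(\tau,\xi)$, we use the fast variables $\theta=t/m$ and $y=x/m$. Then
$$
\tau=\tfrac12m^2\theta,\qquad\xi=y-\theta,\qquad\p_\theta=2\eps^2\p_\tau-\p_\xi,\qquad\p_y=\p_\xi,
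$$
and (\ref{KG}) takes the form
\begin{equation}\label{KGf}
U_{\theta\theta}+\Lambda^2U+m^2(U^3)_{yy}=0 .
\end{equation}

Equation (\ref{KG0}) is equivalent to the system $u_t=p_x+q$, $p_t=(u-u^3)_x$, $q_t=-u$, which has the symmetrizer ${\rm diag}(1-3u^2,1,1)$. Every function in $H^{s-1}$ can be written as $p_x+q$ with $p,q\in H^s$. The theory of symmetric hyperbolic systems \cite{Kato}, \cite[Chapter 16]{Tay} therefore gives the following result for each fixed $\eps$.

\begin{proposition}\label{P2}
Fix $s>\frac32$ and $(U_0,V_0)\in H^s\times H^{s-1}$ with $3m^2\|U_0\|_\infty^2<1$. Problem (\ref{KG}) has a unique local solution with $(U,U_\tau)$ continuous in $H^s\times H^{s-1}$, and it depends continuously on the data. The solution continues as long as this norm is bounded and $3m^2\|U\|_\infty^2$ stays away from $1$. For $C_c^\infty$ data, it is smooth and compactly supported in space.
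\end{proposition}

In the rest of this section, $U$ is such a solution with $3m^2U^2\le\frac12$, and
$$
\Gamma(\tau)=\|U\|_\infty+\|U_y\|_\infty+\|U_\theta\|_\infty\le C\left(\|U\|_{H^s}+\|\Lambda^{-1}U_\theta\|_{H^s}\right).
$$
All our energy estimates follow from one linear lemma. Differential inequalities are understood in integrated form.

\begin{lemma}\label{L4}
Let $v,p,F_1,F_2$ be continuous in time with values in $L^2$, and let
$$
v_\theta=\Lambda p+m^2F_1,\qquad p_\theta=-\Lambda v-3m^2\Lambda^{-1}(U^2v)_{yy}+m^2F_2 .
$$
Then $E=\left(\int_\R[(1-3m^2U^2)v^2+p^2]\,dy\right)^{1/2}$ satisfies
$$
\frac{dE}{d\tau}\le C\left(\Gamma^2E+\|F_1\|+\|F_2\|\right).
$$
\end{lemma}

\begin{proof}
Since $U^2$ is Lipschitz, Friedrichs' commutator lemma reduces the claim to the case where $v$ and $p$ are smooth in $y$. We have $-\Lambda^{-1}\p_y^2=\Lambda-m^2\Lambda^{-1}$. The terms containing $\Lambda$ cancel, and
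$$
\frac{1}{2m^2}\frac{dE^2}{d\theta}=\int_\R\left[(1-3m^2U^2)vF_1+pF_2-3UU_\theta v^2-3U^2v\,m^2\Lambda^{-1}p\right]dy .
$$
It remains to use $\|m^2\Lambda^{-1}p\|\le m\|p\|$ and $d\tau=\frac12m^2d\theta$.
\end{proof}

The same cancellation for the nonlinear equation gives a bound without derivatives of $U$. With $p=\Lambda^{-1}U_\theta$ and $H=\int_\R(U^2+p^2-\frac12m^2U^4)\,dy$, we find $H_\theta=-2m^4\int_\R U^3\Lambda^{-1}p\,dy$. Hence
\begin{equation}\label{H}
|H_\tau|\le Cm\|U\|_\infty^2H .
\end{equation}

We now compare $U$ with a function $B$, which need not solve (\ref{SP}). Put
$$
W=\p^{-1}B+(B^3)_\xi,\qquad R=U-B,\qquad P=\Lambda^{-1}\left(2\eps^2(U_\tau-W)-R_\xi\right),
$$
and let $E_r$ be the energy of Lemma \ref{L4} for $(v,p)=(\jb\p^rR,\jb\p^rP)$. Uniformly in $\eps$, it is equivalent to
\begin{equation}\label{equiv}
\|R\|_{H^r}+\eps^2\|\Lambda^{-1}(U_\tau-W)\|_{H^r}.
\end{equation}

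\begin{lemma}\label{L5}
Let $0\le r\le s$. Assume that $B$ is continuous in $H^s\cap H^{r+1}$, and that $B_\tau$, $W$, and $\Lambda^{-1}W_\tau$ are continuous in $H^r$. Then
\begin{align}
\frac{dE_r}{d\tau}\le C\Big(&\Gamma^2E_r+\|[\jb\p^r,U^2]R_\xi\|+\|(U+B)B_\xi R\|_{H^r}\nonumber\\
&+\|B_\tau-W\|_{H^r}+\eps^2\|\Lambda^{-1}W_\tau\|_{H^r}\Big).\label{energy}
\end{align}
\end{lemma}

\begin{proof}
Using (\ref{KGf}) and $W_\xi=B+(B^3)_{\xi\xi}$, we compute
\begin{align*}
R_\theta&=\Lambda P-\tfrac12m^2(B_\tau-W),\\
P_\theta&=-\Lambda R-m^2\Lambda^{-1}(U^3-B^3)_{yy}+m^2\Lambda^{-1}\left(\tfrac12(B_\tau-W)_y-\eps^2W_\tau\right).
\end{align*}
With $v=\jb\p^rR$, we have
$$
\jb\p^r(U^3-B^3)_y=3(U^2v)_y-6UU_yv+3[\jb\p^r,U^2]R_y+3\jb\p^r\big((U+B)B_yR\big).
$$
Since $\Lambda^{-1}\p_y$ has norm at most one, Lemma \ref{L4} applies and gives (\ref{energy}).
\end{proof}

\section{Error bounds and the proof of Theorem \ref{T1}}

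{\em Convergence.} Let $n$ be large. Apply Lemma \ref{L2} to $\Pi_nA_0$, with $\kappa$ so small that $\|h\|\le n^{-s}$, and call the result $B_0$. Then $B_0\to A_0$ in $H^s$ as $n\to\infty$, while
$$
\|B_0-A_0\|\le Cn^{-s},\qquad\|B_0\|_{H^{s+1}}\le Cn .
$$
By Proposition \ref{P1} and (\ref{pers}), the solution $B$ of (\ref{SP}) with datum $B_0$ exists on $[0,T]$, converges to $A$ in $C([0,T],H^s)$, and satisfies $\|B\|_{H^{s+1}}\le Cn$. Here $W=B_\tau$. By Lemma \ref{L1} with $q=s+1$, the functions $\Lambda^{-1}W$ and $\Lambda^{-1}W_\tau$ are bounded in $H^s$ by a constant $C_n$ independent of $\eps$.

Fix $n$, take $\eps$ small, and consider an interval $[0,T']\subset[0,T]$ on which $U$ exists and $E_s\le1$. On it, $\|U\|_{H^s}+\Gamma\le C$ with $C$ independent of $n$. Lemma \ref{L5} with $r=0$ gives
$$
E_0\le C(n^{-s}+d_s)+C_n\eps^2 .
$$
By (\ref{comm}), (\ref{tame}), and $\|R\|_\infty\le C\|R\|^{1-1/(2s)}\|R\|_{H^s}^{1/(2s)}$, the same lemma with $r=s$ gives
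$$
\frac{dE_s}{d\tau}\le CE_s+CnE_0^{1-1/(2s)}+C_n\eps^2 .
$$
Hence
$$
E_s\le C\left(\|B_0-A_0\|_{H^s}+n^{3/2-s}\right)+o(1)
$$
as $\eps\to0$ with $n$ fixed. Since $s>\frac32$, this is less than $\frac12$ for large $n$ and small $\eps$. By continuation, $U$ exists on $[0,T]$ and obeys the bound there. Letting first $\eps\to0$ and then $n\to\infty$, we obtain (\ref{conv}) from (\ref{equiv}).

\medskip
{\em Upper bound.} Let $q=\max\{s,r+1\}$. If $A_0=0$, the bound follows from Lemma \ref{L5} with $B=0$, so assume that $A_0\ne0$. Take $\tilde A_0$ from Lemma \ref{L2} with $\kappa=\eps^{2/3}$. Then $\tilde A_0\to A_0$ in $H^q$, so the corresponding solution $\tilde A$ is bounded in $C([0,T],H^q)$ for small $\eps$. Put $X=1+\|\p^{-3}\tilde G_0\|$. By (\ref{lip}), (\ref{mod}), and Lemma \ref{L3},
\begin{equation}\label{tilde}
\sup_{[0,T]}\|\tilde A-A\|_{H^r}+\eps^2X\le C\rho_\eps .
\end{equation}
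Apply Lemma \ref{L5} with $B=\tilde A$. The solution $U$ is controlled by (\ref{conv}), and $B_\xi$ is bounded in $H^{q-1}$, where $q-1\ge r$ and $q-1>\frac12$. By (\ref{comm}) and Lemma \ref{L1},
$$
\frac{dE_r}{d\tau}\le CE_r+C\eps^2X,\qquad E_r(0)\le C(d_r+\rho_\eps+\eps^2X).
$$
Gronwall's inequality and (\ref{tilde}) give the upper bound in (\ref{two}).

\begin{remark}
For $r=s$, this argument closes by continuation, without using (\ref{conv}). The error is at most $C(\rho_\eps+\eps^2+d_s)$ as soon as this sum is small. Both $C$ and the threshold depend only on $s$, $T$, and $\sup\|A\|_{H^{s+1}}$.
\end{remark}

{\em Lower bound.} We may assume that $A_0\ne0$. Let $R=U-A$ and $\ell=\sup_{[0,T]}\|R\|$. In the sense of distributions,
\begin{equation}\label{diff}
\eps^2R_{\tau\tau}-R_{\tau\xi}+R+(U^3-A^3)_{\xi\xi}=-\eps^2A_{\tau\tau},
\end{equation}
and $\|U^3-A^3\|\le C\ell$. By Lemma \ref{L3}, some fixed test function does not annihilate $A_{\tau\tau}$. Testing (\ref{diff}) with it gives
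\begin{equation}\label{low1}
\eps^2\le C\ell .
\end{equation}

Next, choose $\phi\in C_c^\infty(0,T)$ with $\int\phi=1$, and put $\psi(\tau)=\phi(\tau)e^{i\tau/k}$ for $0<|k|\le1$. Then $|ik\psi'+\psi|\le C|k|$ and $|k^2\psi''|\le C$. We test the Fourier transform of (\ref{diff}) with $\psi$ and multiply by $k^2/(\eps^2+|k|^3)$. The coefficients of $\hat R$ and $\widehat{U^3-A^3}$ become bounded. With $\mu=\eps^2/(\eps^2+|k|^3)$, we obtain
\begin{equation}\label{low2}
\|\mu\,\mathcal I[A]\|_{L^2(-1,1)}\le C\ell,\qquad\mathcal I[A](k):=k^2\int_0^T\hat A(\tau,k)\psi''(\tau)\,d\tau .
\end{equation}
By (\ref{duh}) and (\ref{tilde}),
$$
A=\tilde A+S(\tau)(A_0-\tilde A_0)+N_\xi,\qquad\|N\|\le C\rho_\eps .
$$
We evaluate $\mathcal I$ on each term, using $\mu|k|\le\kappa$ and $\mu|k|^3\le\eps^2$. Two integrations by parts and (\ref{anti}) give
$$
\|\mu(\mathcal I[\tilde A]+\widehat{\tilde G_0})\|_{L^2(-1,1)}\le C\eps^2X^{2/3}.
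$$
On the second term, $\mathcal I$ equals $-(\hat A_0-\widehat{\tilde A_0})$ exactly. The third term contributes at most $C\kappa\rho_\eps$ to the norm in (\ref{low2}). Finally,
$$
\tilde G_0+A_0-\tilde A_0=G_0+(\tilde A_0^3-A_0^3)_{\xi\xi},
$$
and the last summand also contributes at most $C\kappa\rho_\eps$. The wave numbers $|k|\ge1$ contribute $O(\eps^2)$ to $\rho_\eps$. Altogether,
$$
\rho_\eps\le C\left(\ell+\eps^2+\kappa\rho_\eps+\eps^{2/3}\rho_\eps^{2/3}\right).
$$
For small $\eps$, Young's inequality gives $\rho_\eps\le C(\ell+\eps^2)$. Together with (\ref{low1}), this proves Theorem \ref{T1}.

\section{Characteristics and the proof of Theorem \ref{T2}}

Theorem \ref{T1} gives $\liminf T_\eps\ge T_*$, so we need the opposite bound.

We first show that $A$ stays bounded. Along the curves $d\xi/d\tau=-3A^2$,
$$
\frac{d}{d\tau}(1-\Pi_\kappa)A=\p^{-1}(1-\Pi_\kappa)A-\Pi_\kappa(A^3)_\xi+3A^2\Pi_\kappa A_\xi .
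$$
Let $T<T_*$ and $M_T=1+\sup_{[0,T]}\|A\|_\infty$. By conservation of the $L^2$ norm, the right-hand side is at most $C(\kappa^{-1/2}+\kappa^2M_T+\kappa^{3/2}M_T^2)$, and $\|\Pi_\kappa A\|_\infty\le C\kappa^{1/2}$. Taking $\kappa=1/M_T$, we get $M_T\le C+CT_*M_T^{1/2}$. Thus $A$ is bounded on $[0,T_*)$. By (\ref{pers}), its slope is unbounded, so (\ref{nondeg}) only excludes breaking at zero amplitude.

Let $b=\inf_n|A(\tau_n,\xi_n)|$ and $M=b+\sup_{[0,T_*)}\|A\|_\infty$. Suppose that $T_\eps>T_*+\eta$ along a sequence $\eps\to0$. We may take $\eta>0$ as small as we wish, and we will fix it independently of $n$. For large $n$, the solution $U$ exists on $I=[\tau_n-\eta,\tau_n+\eta]$. Below, $o(1)$ refers to $\eps\to0$ with $n$ fixed.

\medskip
{\em Control of the amplitude.} Let $I'\subset I$ be the largest interval around $\tau_n$ on which $\|U\|_\infty\le M$. By (\ref{conv}) at $\tau_n$ and by (\ref{H}),
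$$
\|U\|^2+\|\Lambda^{-1}U_\theta\|^2\le3\|A_0\|^2\quad\mbox{on }I'
$$
for small $\eps$. Hence there is a fixed $\kappa\le1$ such that $\Pi=\Pi_\kappa$ satisfies $\|\Pi U\|_\infty\le b/8$ on $I'$. Define the wave speed $a(U)=(1-3m^2U^2)^{1/2}$ and the modified Riemann invariants
$$
\zeta_\pm=\int_0^Ua(z)\,dz-\Pi U\pm\p^{-1}(1-\Pi)U_\theta .
$$
These are $C^1$ functions. From $U_{\theta\theta}=(a^2U_y)_y-m^2U$, we obtain
$$
(\p_\theta\mp a\p_y)\zeta_\pm=(a-1)\Pi(U_\theta\pm U_y)\pm m^2\left(\Pi(U^3)_y-\p^{-1}(1-\Pi)U\right).
$$
The right-hand side is bounded by $Cm^2$, where $C$ depends only on $M$, $\kappa$, and $\|A_0\|$. Therefore $\zeta_\pm$ changes by at most $C\eta$ along the characteristics $dy/d\theta=\mp a$ within $I'$.

At time $\tau_n$, we have $\zeta_+=2\eps^2\p^{-1}(1-\Pi)U_\tau+O(m^2)=o(1)$ uniformly in $y$, by (\ref{conv}). Thus $|\zeta_+|\le C\eta+o(1)$ throughout $I'$. Since
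$$
U=\Pi U+\tfrac12(\zeta_++\zeta_-)+O(m^2),
$$
the value of $U$ on any characteristic $dy/d\theta=a$ differs from its value at $\tau_n$ by at most $b/4+C\eta+o(1)$. We fix $\eta$ so small that this is less than $b/3$ for small $\eps$. Then $\|U\|_\infty<M$ on $I'$, so $I'=I$. Moreover, $U$ has one sign and $|U|\ge b/2$ on the characteristic through $(\tau_n,\xi_n)$.

\medskip
{\em Blow-up of the slope.} On this characteristic, $\sigma=a^{1/2}(U_\theta-aU_y)$ satisfies
$$
\frac{d\sigma}{d\tau}=-U\left(3a^{-5/2}\sigma^2+2a^{1/2}\right).
$$
This is a direct computation for smooth solutions, and it extends to our solutions by the continuous dependence in Proposition \ref{P2}. Hence $d\sigma/d\tau$ has one sign and $|d\sigma/d\tau|\ge b\sigma^2$ on $I$. As $\sigma$ is finite on both halves of $I$, it follows that $|\sigma(\tau_n)|\le1/(b\eta)$. But $\sigma(\tau_n)=-2A_\xi(\tau_n,\xi_n)+o(1)$ by (\ref{conv}). For large $n$, this contradicts (\ref{nondeg}). Thus $T_\eps\to T_*$.

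\medskip
{\em A counterexample without (\ref{nondeg}).} The breathers of \cite{SS06} are given in terms of a real variable $Y$ by $\sqrt6A=z_\tau$, $\xi_Y=\cos z$, and $\xi_\tau=-\frac12z_\tau^2$, where
$$
z=-4\arctan\frac{\nu\sin(\nu'(Y-\tau))}{\nu'\cosh(\nu(Y+\tau))},\qquad\nu'=\sqrt{1-\nu^2}.
$$
They satisfy $\sqrt6A_\xi=\tan z$. For $0<\nu<\nu_*=\sin(\pi/8)$, they are smooth global solutions. For $\nu=\nu_*$, we have $\sup_Y|z|<\pi/2$ for $0\le\tau<\pi/(4\nu')$, with equality at the end of this interval. Hence $T_*=\pi/(4\nu')$.

The initial profiles $A_0^\nu$ converge to $A_0^{\nu_*}$ in $H^s$ as $\nu\uparrow\nu_*$. Take $\nu_j\uparrow\nu_*$. By Theorem \ref{T1}, there are $\eps_j\downarrow0$ such that the data $(A_0^{\nu_j},0)$ give $T_\eps\ge j$ for $\eps\le\eps_j$. Using these data for $\eps_{j+1}<\eps\le\eps_j$, we get $d_s\to0$ with respect to $A_0^{\nu_*}$, and $T_\eps\to\infty$. Theorem \ref{T2} is proved.

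\section{Global solutions of the quasilinear Klein--Gordon equation}

In this section, $s>4$, Fourier transforms are taken in $y$, and all constants are uniform in $m\in(0,1]$. Put
$$
w=U-i\Lambda^{-1}U_\theta,\qquad\omega(k)=\frac{2\lambda(k)}{m^2},\qquad f(\tau,k)=e^{-i\tau\omega(k)}\hat w(\tau,k).
$$
Then $U={\rm Re}\,w$, $U_\theta=-{\rm Im}\,\Lambda w$, and (\ref{KGf}) becomes
\begin{equation}\label{prof}
f_\tau=-2i\frac{k^2}{\lambda}e^{-i\tau\omega}\,\widehat{U^3}.
\end{equation}
Although $\omega$ is singular as $m\to0$, its second derivative $\omega''=2\lambda^{-3}$ is not. This is why uniform estimates are possible. Fix $\alpha\in(\frac52,\frac{s+1}{2})$ and define
$$
Y(\tau)=\|\jb k^sf\|+\|\lambda f_k\|,\qquad Z(\tau)=\sup_k\lambda\jb k^{\alpha-1}|f| .
$$

\begin{proposition}\label{P3}
There are $\delta_0,\gamma,\eta,C>0$ such that, for the data of Theorem \ref{T3}, the solution $U$ is global and
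\begin{equation}\label{glob}
Y(\tau)\le C\delta(1+\tau)^\eta,\qquad Z(\tau)\le C\delta,\qquad\Gamma(\tau)\le C\delta(1+\tau)^{-1/2}.
\end{equation}
Moreover, for $1\le\tau_0\le\tau\le2\tau_0$ and $\tau_0^{-\gamma}\le|k|\le\tau_0^\gamma$,
\begin{equation}\label{ode}
\left|f(\tau,k)-f(\tau_0,k)\exp\Big(-\tfrac{3i}{8}k^2\lambda^2|f(\tau_0,k)|^2\log\frac{\tau}{\tau_0}\Big)\right|\le C\delta\tau_0^{-1/20}.
\end{equation}
\end{proposition}

We begin with oscillatory integrals with the phase $\Phi(k)=ky+\tau\omega(k)$.

\begin{lemma}\label{L6}
Let $I$ be a closed interval on which $K\le\lambda\le2K$, let $h=(K^3/\tau)^{1/2}$, and let $k_*$ minimize $|\Phi'|$ on $I$. Then, with all norms taken on $I$,
\begin{align}
\Big|\int_Ie^{i\Phi}g\,dk-g(k_*)\int_Ie^{i\Phi}dk\Big|&\le Ch^{3/2}\|g'\|,\label{osc1}\\
\Big|\int_Ie^{i\Phi}g\,dk\Big|&\le Ch\|g\|_\infty+C\min\left\{h^{3/2}\|g'\|,\ h\|g\|^{1/2}\|g'\|^{1/2}\right\}.\label{osc2}
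\end{align}
\end{lemma}

\begin{proof}
On $I$, we have $\Phi''\ge ch^{-2}$ and $|\Phi'|\ge ch^{-2}|k-k_*|$. By van der Corput's lemma, the integral of $e^{i\Phi}$ over a subinterval at distance $\varrho$ from $k_*$ is at most $C\min\{h,h^2/\varrho\}$. Let $k_2$ be the right endpoint of $I$. For $k_1\ge k_*$,
\begin{equation}\label{parts}
\int_{k_1}^{k_2}e^{i\Phi}g\,dk=g(k_1)\int_{k_1}^{k_2}e^{i\Phi}dk+\int_{k_1}^{k_2}g'(k)\int_k^{k_2}e^{i\Phi}dl\,dk,
\end{equation}
and a similar identity holds to the left of $k_*$. With $k_1=k_*$, the Cauchy--Schwarz inequality gives (\ref{osc1}) and the first option in (\ref{osc2}). With $k_1=k_*+\varrho$, and with the trivial bound on $|k-k_*|\le\varrho$, we obtain the bound
$$
C\left(\varrho^{1/2}\|g\|+h\|g\|_\infty+h^2\varrho^{-1/2}\|g'\|\right).
$$
The choice $\varrho=h^2\|g'\|/\|g\|$ gives the second option.
\end{proof}

We divide each half-line into the dyadic intervals $I_K=\{K\le\lambda\le2K\}$, where $K=2^jm$, $j\ge0$. The length of $I_K$ is comparable to $K$, and $\jb k$ is comparable to $\jb K$ on $I_K$. Sobolev's inequality gives
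\begin{equation}\label{sob}
\|f\|_{L^\infty(I_K)}\le CK^{-1/2}\jb K^{-s/2}Y,\qquad\|f_k\|_{L^1(I_K)}\le CK^{-1/2}Y .
\end{equation}
In particular, $Z\le CY$. By (\ref{osc2}), for any interval $I\subset I_K$,
\begin{equation}\label{piece}
\Big|\int_Ie^{i\Phi}f\,dk\Big|\le C\tau^{-1/2}K\jb K^{-s/2}Y .
\end{equation}

To estimate $\Gamma$, apply (\ref{osc2}) on $I_K$ to $g=f$, $kf$, and $\lambda f$. These functions satisfy
$$
\|g\|_\infty\le CK^{-1}\jb K^{2-\alpha}Z,\qquad\|g\|\le C\jb K^{1-s}Y,\qquad\|g'\|\le CK^{-1}\jb KY .
$$
Use the first option in the minimum for $K\le\tau^{1/18}$ and the second one otherwise. Summation over $K$ gives
\begin{equation}\label{decay}
\Gamma\le C\tau^{-1/2}\left(Z+\tau^{-c_0}Y\right),\qquad\tau\ge1,\qquad c_0=\min\left\{\tfrac18,\tfrac{s-4}{36}\right\}.
\end{equation}
For $\tau\le1$, we simply use $\Gamma\le CY$.

\begin{lemma}\label{L7}
There is $\gamma\in(0,\frac{1}{40\alpha})$ with the following property. Let $1\le\tau_0\le\tau_1\le2\tau_0$ and $L=\tau_0^\gamma$. If $Y\le\delta L$ on $[\tau_0,\tau_1]$ for some number $\delta\le1$, then (\ref{ode}) holds for $\tau\in[\tau_0,\tau_1]$ and $L^{-1}\le|k|\le L$.
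\end{lemma}

\begin{proof}
We write $O_*(z)$ for a quantity bounded by $CL^Nz$, where $N$ is an absolute constant. We take $\gamma$ small. We may assume that $\tau_0$ is large, since for bounded $\tau_0$ the claim follows from (\ref{sob}). Fix $k_0$ with $L^{-1}\le|k_0|\le L$, and put
$$
\lambda_0=\lambda(k_0),\qquad y_0=-\tau\omega'(k_0),\qquad J=\{|k-k_0|\le\tau_0^{-1/8}\},\qquad\hat w_J=1_J\hat w .
$$
On $J$, the quantities $\lambda^{\pm1}$, $(\omega'')^{\pm1}$, and $\omega'''$ are $O_*(1)$. By (\ref{piece}),
\begin{equation}\label{wJ0}
\|w\|_\infty+\|w_J\|_\infty=O_*(\delta\tau^{-1/2}).
\end{equation}

{\em Step 1: the solution near $y_0$.} We claim that, for $|y-y_0|\le\tau^{5/8}$,
\begin{equation}\label{wJ}
w-w_J=O_*(\delta\tau^{-3/4}),\qquad|w_J|^2=\frac{\lambda_0^3|f(\tau,k_0)|^2}{2\tau}+O_*(\delta^2\tau^{-11/10}).
\end{equation}
We have $\Phi'(k)=y-y_0+\tau(\omega'(k)-\omega'(k_0))$. This increasing function vanishes at a point $k_*=k_0+O_*(\tau^{-3/8})$, and $1/\Phi'=O_*(\tau^{-7/8})$ outside $J$. By van der Corput's lemma, (\ref{parts}), and (\ref{sob}), the set $I_K\setminus J$ contributes $O_*(\delta\tau^{-7/8}K^{-1/2})$ to $w-w_J$. We use this for $K>\tau^{-1/4}$, and (\ref{piece}) for $K\le\tau^{-1/4}$. Summation gives the first claim.

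By (\ref{osc1}) and the bound on $\|\lambda f_k\|$,
$$
\int_Je^{i\Phi}f\,dk=\left(f(\tau,k_0)+O_*(\delta\tau^{-3/16})\right)\int_Je^{i\Phi}dk+O_*(\delta\tau^{-3/4}).
$$
On $|k-k_*|\le\tau^{-2/5}$, replacing $\Phi$ by its quadratic Taylor polynomial changes the last integral by $O_*(\tau^{-3/5})$. Outside this interval, both phases contribute $O_*(\tau^{-3/5})$ by van der Corput's lemma. The Fresnel integral therefore gives
$$
\Big|\int_Je^{i\Phi}dk\Big|=\left(\frac{2\pi}{\tau\omega''(k_0)}\right)^{1/2}+O_*(\tau^{-3/5}),
$$
and the second claim follows.

{\em Step 2: testing with a wave packet.} Take a real $\chi\in C_c^\infty(-1,1)$ with $\int\chi=1$, and put
$$
\chi_0(k)=\tau_0^{1/2}\chi\big(\tau_0^{1/2}(k-k_0)\big),\qquad g(\tau)=\int_\R f\chi_0\,dk,\qquad\hat\Psi=\frac{k^2}{\lambda}e^{i\tau\omega}\chi_0 .
$$
Then $g=f(\tau,k_0)+O_*(\delta\tau^{-1/4})$, and (\ref{prof}) gives $g'=-2i\int_\R U^3\overline\Psi\,dy$.

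In the variable $\tau_0^{1/2}(k-k_0)$, the phase $\tau[\omega(k)-\omega(k_0)-\omega'(k_0)(k-k_0)]$ and the factor $k^2/\lambda$ have three derivatives of size $O_*(1)$ on the support of $\chi_0$. Three integrations by parts show that
$$
\Psi=O_*\big((1+\tau^{-1/2}|y-y_0|)^{-3}\big).
$$
Thus the $L^1$ norm of $\Psi$ is $O_*(\tau^{1/2})$, and its $L^1$ norm on $|y-y_0|\ge\tau^{5/8}$ is $O_*(\tau^{1/4})$. By (\ref{wJ0}) and (\ref{wJ}), we can replace $U$ by ${\rm Re}\,w_J$ in the formula for $g'$, with an error $O_*(\delta\tau^{-5/4})$.

The function $({\rm Re}\,w_J)^3-\frac38|w_J|^2w_J$ has its Fourier support within $3\tau_0^{-1/8}$ of the points $-k_0$ and $\pm3k_0$. It is therefore orthogonal to $\Psi$. In the remaining term, we replace $|w_J|^2$ by its value from (\ref{wJ}) and use
$$
\int_\R w_J\overline\Psi\,dy=\int_\R\frac{k^2}{\lambda}f\chi_0\,dk=\frac{k_0^2}{\lambda_0}g+O_*(\delta\tau^{-1/4}).
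$$
The result is
$$
g'=-\frac{3i}{8\tau}k_0^2\lambda_0^2|g|^2g+O_*(\delta\tau^{-11/10}).
$$
It follows that $|g(\tau)|=|g(\tau_0)|+O_*(\delta\tau_0^{-1/10})$. We may thus replace $|g|^2$ by $|g(\tau_0)|^2$ and integrate. This gives (\ref{ode}) with the error $O_*(\delta\tau_0^{-1/10})$, which suffices for small $\gamma$.
\end{proof}

\noindent{\it Proof of Proposition \ref{P3}.}
By density and Proposition \ref{P2}, it suffices to prove the bounds for $A_0\in C_c^\infty$. Since $f(0,k)=(1-k/\lambda)\hat A_0$, we have $Y(0)\le C\delta$. Assume that, on some interval $[0,T]$,
\begin{equation}\label{boot}
\Gamma(\tau)\le D\delta(1+\tau)^{-1/2},
\end{equation}
where $D$ is large and $D\delta$ is small. The constants below do not depend on $D$.

{\em Step 1: the bound on $Y$.} Lemma \ref{L5} with $B=0$, together with (\ref{KP}) and (\ref{tame}), gives $dE_s/d\tau\le C\Gamma^2E_s$. Here $E_s$ is equivalent to $\|\jb k^sf\|$. The function $v=yU_\theta+\theta U_y$ satisfies
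$$
v_{\theta\theta}+\Lambda^2v+3m^2(U^2v)_{yy}=2m^2(U^3)_{y\theta}.
$$
By Lemma \ref{L4}, the energy $E$ of $(v,\Lambda^{-1}v_\theta)$ obeys $dE/d\tau\le C\Gamma^2(E+E_s)$. Using (\ref{KGf}) to eliminate $U_{\theta\theta}$, we compute
\begin{equation}\label{vf}
\hat v-i\lambda^{-1}\hat v_\theta=-e^{i\tau\omega}\p_k(\lambda f)+im^2\lambda^{-1}\mathcal F\big[y(U^3)_{yy}\big],
\end{equation}
where $\mathcal F$ is the Fourier transform. We have $y(U^3)_{yy}=(3yU^2U_y-U^3)_y$ and
$$
\|yU_y\|\le\|\p_k(ke^{i\tau\omega}f)\|\le C(1+\theta)Y .
$$
Since $m^2\theta=2\tau$, the last term in (\ref{vf}) has norm at most $C\Gamma^2(1+\tau)Y\le CD^2\delta^2Y$. Thus $Y$ is equivalent to $E+E_s$, and Gronwall's inequality gives
$$
Y(\tau)\le C\delta(1+\tau)^{CD^2\delta^2}\le C\delta(1+\tau)^\eta,\qquad\eta:=\tfrac12\min\left\{c_0,\tfrac\gamma2,\gamma\left(\tfrac{s+1}{2}-\alpha\right)\right\},
$$
provided that $D\delta$ is small. Lemma \ref{L7}, with $C\delta$ in place of $\delta$, now gives (\ref{ode}) on $[0,T]$.

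{\em Step 2: the bound on $Z$.} Let $1\le\tau_0\le\tau\le\min\{2\tau_0,T\}$, $L=\tau_0^\gamma$, and $\varpi=\lambda\jb k^{\alpha-1}$. For $|k|\ge L$, (\ref{sob}) gives
$$
\varpi|f(\tau,k)|\le CL^{\alpha-(s+1)/2}Y(\tau).
$$
For $L^{-1}\le|k|\le L$, (\ref{ode}) gives
$$
\varpi|f(\tau,k)|\le Z(\tau_0)+C\delta\tau_0^{-1/40}.
$$
For $|k|\le L^{-1}$, let $k_1=\pm L^{-1}$ have the sign of $k$. Since $\varpi$ increases with $|k|$, integration of $f_k$ gives
$$
\varpi(k)|f(\tau,k)|\le\varpi(k_1)|f(\tau,k_1)|+CL^{-1/2}Y(\tau).
$$
By the choice of $\eta$, these bounds imply $Z(\tau)\le Z(\tau_0)+C\delta\tau_0^{-c}$. Summing over $\tau_0=2^j$, and using $Z\le CY$ for $\tau\le1$, we get $Z\le C\delta$.

Now (\ref{decay}) yields $\Gamma\le C_1\delta(1+\tau)^{-1/2}$, with $C_1$ independent of $D$. We choose $D=2C_1$ and then $\delta_0$ small. This improves (\ref{boot}), and Proposition \ref{P2} continues the solution for all times.
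\hfill$\Box$

\section{Long-time estimates and the proof of Theorem \ref{T3}}

{\em Bounds on $A$.} From now on, hats denote Fourier transforms in $\xi$. In these terms,
\begin{equation}\label{move}
e^{i\theta(\lambda+k)}f=\hat w=\Big(1-\frac k\lambda\Big)\hat U-\frac{2i\eps^2}{\lambda}\hat U_\tau .
\end{equation}
On compact subsets of $\{k<0\}$,
\begin{equation}\label{phase}
\theta(\lambda+k)=\frac{2\tau}{\lambda+|k|}=-\frac\tau k+\frac{\eps^2\tau}{k^3}+O(\eps^4\tau).
\end{equation}
By Theorem \ref{T1}, the uniform bounds (\ref{glob}) pass to the limit $\eps\to0$. Hence $T_*=\infty$ and $\|A\|_{W^{1,\infty}}\le C\delta(1+\tau)^{-1/2}$.

For fixed $\tau$, the profile $f$ converges to $f_0=2e^{i\tau/k}\hat A$ locally in $L^2(\{k<0\})$. The convergence is locally uniform by the bound on $Y$. Thus $f_0$ satisfies the bound on $Z$ and (\ref{ode}), with $\lambda=|k|$. Summing (\ref{ode}) over dyadic intervals, we get
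\begin{equation}\label{modulus}
\big||f(\tau,k)|-|f(\tau_0,k)|\big|\le C\delta\tau_0^{-1/20},\qquad\tau\ge\tau_0\ge1,\quad\tau_0^{-\gamma}\le|k|\le\tau_0^\gamma,
\end{equation}
and the same for $f_0$. We claim that
\begin{equation}\label{lowfreq}
\|\Pi_\kappa A(\tau)\|\le C\delta\kappa^{1/2}\qquad\mbox{for all }\tau\ge0,\ \kappa>0 .
\end{equation}
Consider the shell $K/2\le|k|\le K$ with $K\le1$, and let $\tau_K=(2/K)^{1/\gamma}$. We have $\|\hat A_0\|_\infty\le C\delta$ and $\|A^3\|\le C\delta^3/(1+\tau)$. For $\tau\le\tau_K$, (\ref{duh}) therefore bounds the $L^2$ norm of $\hat A$ on the shell by
$$
C\delta K^{1/2}+C\delta^3K\log(1+\tau_K)\le C\delta K^{1/2}.
$$
For $\tau\ge\tau_K$, the same bound follows from (\ref{modulus}). Summation over the shells and conservation of $\|A\|$ give (\ref{lowfreq}).

\medskip
{\em Proof of (\ref{long}).} We use a cut-off that moves with time. Let $\chi$ be smooth and even, with $\chi=0$ on $[-1,1]$ and $\chi=1$ outside $[-2,2]$. For $\tau\le\eps^{-2}$, put
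$$
\kappa=\left(\eps^2(1+\tau)\right)^{1/3}\le2,\qquad\hat B=\chi(k/\kappa)\hat A .
$$
Then $\|B\|_{W^{1,\infty}}\le C\|A\|_{W^{1,\infty}}$, and (\ref{lowfreq}) gives
$$
\|A-B\|_{H^1}\le C\delta\kappa^{1/2},\qquad\|\p^{-j}B\|\le C\delta\kappa^{1/2-j},\quad j=1,2 .
$$
With $W$ as in Lemma \ref{L5},
$$
\mathcal F[B_\tau-W]=\big(\chi(k/\kappa)-1\big)ik\widehat{A^3}+ik\,\widehat{A^3-B^3}-\frac{k\,\chi'(k/\kappa)}{3\kappa(1+\tau)}\hat A .
$$
Each term has norm at most $C\delta\kappa^{1/2}/(1+\tau)$. In particular, $\|B_\tau\|\le C\delta\kappa^{-1/2}$. Since $B_\tau$ contains only wave numbers $|k|\ge\kappa$,
$$
\eps^2\|\Lambda^{-1}W_\tau\|\le\eps^2\left(\|\p^{-2}B_\tau\|+3\|B^2B_\tau\|\right)\le C\delta\eps^2\kappa^{-5/2}=\frac{C\delta\kappa^{1/2}}{1+\tau}.
$$
Also, $\eps^2\|\Lambda^{-1}W\|\le C\delta\eps^2\kappa^{-3/2}\le C\delta\kappa^{1/2}$. Lemma \ref{L5} with $r=0$ now gives
$$
\frac{dE_0}{d\tau}\le\frac{C\delta^2}{1+\tau}E_0+C\delta\eps^{1/3}(1+\tau)^{-5/6},\qquad E_0(0)\le C\delta\eps^{1/3}.
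$$
We decrease $\delta_0$ so that $C\delta^2\le\frac1{12}$. Gronwall's inequality and (\ref{equiv}) then yield
\begin{equation}\label{long2}
\|U-A\|+\eps^2\|\Lambda^{-1}U_\tau\|\le C\delta\left(\eps^2(1+\tau)\right)^{1/6},
\end{equation}
which contains (\ref{long}).

By the bounds on $Z$, the wave numbers $|k|\ge N\ge1$ contribute at most $C\delta N^{5/2-\alpha}$ to the $H^2$ norms of $U$ and $A$, uniformly in $\tau$ and $\eps$. It is therefore enough to prove the remaining convergence statements in $L^2$. If $\eps^2\tau_\eps\to0$, they follow from (\ref{long2}).

\medskip
{\em The critical time scale.} Let $\eps^2\tau_\eps\to\beta>0$, and fix $I=[-N,-1/N]$. At the intermediate time $\tau_1=1/\eps$, formulas (\ref{move}), (\ref{phase}), and (\ref{long2}) give
$$
\|f(\tau_1)-f_0(\tau_1)\|_{L^2(I)}+\|f(\tau_1)\|_{L^2(-I)}\le C_N\eps^{1/6}.
$$
The interval $[\tau_1,\tau_\eps]$ consists of $O(|\log\eps|)$ dyadic intervals. Iterating (\ref{ode}) and using (\ref{modulus}), we find that, on $\pm I$,
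$$
f(\tau_\eps)=f(\tau_1)\exp\Big(-\tfrac{3i}{8}k^2\lambda^2|f(\tau_1)|^2\log\frac{\tau_\eps}{\tau_1}\Big)+O(\eps^{1/20}|\log\eps|).
$$
The same formula holds for $f_0$ on $I$, with $k^2$ in place of $\lambda^2=k^2+4\eps^2$. Both profiles are bounded on $I$, so
$$
\|f(\tau_\eps)-f_0(\tau_\eps)\|_{L^2(I)}+\|f(\tau_\eps)\|_{L^2(-I)}\to0 .
$$

By (\ref{H}) and (\ref{glob}), $\log(H(\tau_\eps)/H(0))=O(\eps|\log\eps|)$. Hence
$$
\|f(\tau_\eps)\|^2\to2\|A_0\|^2=\|f_0(\tau_\eps)\|_{L^2(-\infty,0)}^2 .
$$
By (\ref{lowfreq}) and the bound on $Z$, the norm of $f_0$ outside $I$ is small for large $N$, uniformly in $\tau$. It follows that $\|f(\tau_\eps)-1_{\{k<0\}}f_0(\tau_\eps)\|\to0$. Since $U={\rm Re}\,w$, formulas (\ref{move}) and (\ref{phase}) now give
$$
\|\hat U(\tau_\eps)-e^{i\beta/k^3}\hat A(\tau_\eps)\|\to0,
$$
which is (\ref{critical}).

Finally, (\ref{modulus}) and the uniform smallness of the tails show that $|\hat A(\tau,\cdot)|$ converges in $L^2$ as $\tau\to\infty$. Its limit $a_\infty$ has norm $\|A_0\|$. If $A_0\ne0$ and $\beta>0$, then
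$$
\lim_{\eps\to0}\|(U-A)(\beta\eps^{-2})\|^2=\int_\R|e^{i\beta/k^3}-1|^2a_\infty(k)^2\,dk>0 .
$$
Thus the approximation fails on $[0,\tau_\eps]$ whenever $\limsup\eps^2\tau_\eps>0$. This proves Theorem \ref{T3}.

\end{document}
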